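\documentclass{amsart}

\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathrm e}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb H}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\tm}{\widetilde m_{\delta}}

\begin{document}

\title[A short proof of the Fr\'echet law]{A short proof of the Fr\'echet law
for maximal cuspidal windings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Fr\'echet law of Jaerisch, Kesseb\"ohmer and
Stratmann for the maximal cuspidal windings of an essentially free Fuchsian
group. Given the backward endpoint of a geodesic, the probability of a long
winding is an explicit integral. Birkhoff's theorem and one martingale identity
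turn this formula into the limit law, with its explicit constant and for all
absolutely continuous initial distributions at once. No mixing property and no
transfer operator is needed. The same martingale also yields the
Erd{\H o}s--Philipp law.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $G$ be a non-elementary, finitely generated, essentially free Fuchsian
group with parabolic elements, acting on the upper half-plane $\X$. Write
$\delta$ for its exponent of convergence, $m_\delta$ for its Patterson measure,
and $H_0$ and $\Gamma_0$ for the symmetric sets of its hyperbolic and parabolic
generators. A radial limit point $\xi$ is coded by an infinite reduced word in
$G_0:=H_0\cup\Gamma_0$. Cut this word into \emph{blocks}, each of which is
either a single hyperbolic letter or a maximal run of one parabolic letter.
A long block records that the ray towards $\xi$ winds many times around a cusp
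of $\X/G$. Let $X_k(\xi)$ be the length of the $k$-th block, and put
\[
Y_n:=\max\{X_1,\dots,X_n\}.
\]
Our purpose is to give a simple proof of the following result of Jaerisch,
Kesseb\"ohmer and Stratmann \cite[Theorem 1]{JKS}.

\begin{thm}[Fr\'echet law]\label{thm:frechet}
If $\nu\ll m_\delta$ is a probability measure and $s>0$, then
\[
\lim_{n\to\infty}\nu\bigl(\{Y_n^{2\delta-1}/n\le s\}\bigr)=\exp(-\kappa(G)/s),
\]
where
\[
\kappa(G):=\frac{\sum_{\gamma\in\Gamma_0}\Phi(p_\gamma)^2\,|w_\gamma|^{-2\delta}}
{(2\delta-1)\,\mu_\delta(\{X_1=1\})}.
\]
\end{thm}

In this formula $p_\gamma$ is the fixed point of $\gamma$, $|w_\gamma|$ is the
width of its cusp, and $\mu_\delta=\Phi\,m_\delta$ is the invariant measure of
the Bowen--Series map. The definitions are recalled in Sections
\ref{sec:coding} and \ref{sec:patterson}. Without further preparation, the
method also gives the almost sure statement \cite[Theorem 2]{JKS}.

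\begin{thm}[Erd{\H o}s--Philipp law]\label{thm:EP}
At $m_\delta$-almost every point,
\[
\liminf_{n\to\infty}Y_n^{2\delta-1}(\log\log n)/n=\kappa(G).
\]
If $(\ell_n)$ is any sequence of positive numbers, then
$\limsup_n Y_n/\ell_n\in\{0,\infty\}$ at $m_\delta$-almost every point.
\end{thm}

The continued fraction prototypes of these theorems are due to Galambos
\cite{Gal} and Philipp \cite{Phi}, and the customary route to such results is
through mixing. In \cite{JKS}, the Gibbs--Markov property of an induced map,
taken from \cite{SS}, gives exponential convergence of the iterates of its
transfer operator, and hence continued fraction mixing. This is used to verify
the conditions $D$ and $D'$ of Leadbetter's theorem \cite{LLR}, and Aaronson's
compactness theorem \cite{Aar} then extends the limit law to a general $\nu$.
Among later works on related laws, Ghosh, Kirsebom and Roy \cite{GKR} combine
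exponential mixing with the Chen--Stein method, and Kim, Lee and Lim \cite{KLL}
treat the theta group by means of a spectral gap. Closest in spirit to the
present note is the work of Zweim\"uller \cite{Zwe}, who showed that mixing can
be dispensed with in Poisson limit theorems for ergodic maps. His approach rests
on the duality between hitting and return times, and on a theorem which allows
the initial measure to vary in a set that is compact in total variation.

The proof below uses none of these tools. We regard $\xi$ as the forward
endpoint of a geodesic and condition on the backward endpoint $\eta$. A single
change of variables shows that the conditional probability of
$\{X_1^{2\delta-1}>u\}$ is $(f(\eta)+o(1))/u$, for an explicit function $f$ of
mean $\kappa(G)$. Dividing the indicator function of $\{Y_n^{2\delta-1}\le u\}$
by the product of the $n$ successive conditional probabilities of not exceeding
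$u$ gives a martingale. For $u=sn$, Birkhoff's theorem shows that this product
tends to $\exp(-\kappa(G)/s)$, and Theorem \ref{thm:frechet} follows. Its proof
takes for granted only the coding of limit points, the basic properties of the
Patterson measure and Birkhoff's theorem. In particular, the ergodicity that we
need is proved here.

The individual ideas are classical. That rare events obey a Poisson law once
the sum of their conditional probabilities given the past is nearly constant is
a principle due to Freedman \cite{Fre73,Fre74}; see also Durrett and Resnick
\cite{DR}. Our martingale is the standard exponential martingale of that
theory. Conditioning on the past of a continued fraction goes back to L\'evy
and Doeblin (see \cite{Doe}), the description of the dynamics by pairs of
endpoints is the one in \cite{SS,JKS}, and the proof of ergodicity is Hopf's
argument. The subsequences in the proof of Theorem \ref{thm:EP} are taken from
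\cite{Phi,JKS}. What we add is the observation that, for cuspidal windings,
Freedman's condition is an instance of the ergodic theorem.

Section \ref{sec:prelim} fixes the notation and contains three short lemmata.
The two theorems are deduced from them in Section \ref{sec:proofs}.

\begin{rem}
The block process need not be mixing. If $G$ is freely generated by two
parabolic elements, then consecutive blocks alternate between the two cusps.
This case requires no separate treatment below. On the other hand, our argument
gives no rate of convergence in Theorem \ref{thm:frechet}.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

Sections \ref{sec:coding} and \ref{sec:patterson} only recall the setting and
the definitions of \cite{JKS}. The argument begins in Section \ref{sec:shift}.
We abbreviate $\alpha:=2\delta-1$ and $\kappa:=\kappa(G)$.

\subsection{The Coding of Limit Points}\label{sec:coding}

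The group $G$ is free of rank at least two, and its limit set $L(G)$ is a
compact subset of $\R$. Its Dirichlet domain $F$ at $i$ is bounded by disjoint
complete geodesics, which are paired by the elements of $G_0$. The two sides
paired by $\gamma\in\Gamma_0$ meet at $p_\gamma$. All cusps belong to
generators, that is, the $p_\gamma$ are the only limit points on the boundary
of $F$. (This is understood in \cite{JKS}, where it is needed for
$\mu_\delta(\{X_1=1\})$ to be finite.) The number $w_\gamma\ne0$ is determined
by
\begin{equation}\label{eq:width}
\gamma^j(p_\gamma+x)=p_\gamma+\frac{x}{1+jw_\gamma x},\qquad j\in\Z.
\end{equation}

Let $\Lambda$ be the radial limit set, which is $L(G)$ with the countably many
parabolic fixed points removed. A point $\xi\in\Lambda$ has the word
$g_1g_2\dots$ if the ray from $i$ to $\xi$ passes through
$F,g_1F,g_1g_2F,\dots$ in this order (see \cite{BS}). This word is reduced, all
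its blocks are finite, and it determines $\xi$. The letters generate the Borel
$\sigma$-algebra of $\Lambda$, and $G$ acts on words by left multiplication
followed by cancellation.

Let $[g]\subset\Lambda$ be the set of points with first letter $g$, that is,
those lying behind the side between $F$ and $gF$. Put
\[
B_g:=\begin{cases}
\Lambda\setminus[g] & \text{for } g\in H_0,\\
\Lambda\setminus([g]\cup[g^{-1}]) & \text{for } g\in\Gamma_0.
\end{cases}
\]
The points whose first block is $b=g^j$ then form the set $bB_{g^{-1}}$. By the
description of $F$, the set $B_g$ has positive distance from $[g]$, and also
from $p_g$ if $g\in\Gamma_0$.

\subsection{The Patterson Measure}\label{sec:patterson}

The measure $m_\delta$ is a non-atomic probability measure with support $L(G)$
such that
\begin{equation}\label{eq:conformal}
m_\delta(gA)=\int_A|g'|^\delta\,dm_\delta
\end{equation}
for all $g\in G$ and all Borel sets $A\subset L(G)$ (see \cite{Pat,Sul}; as in
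\cite{JKS}, we use the version which is conformal for the Euclidean
derivative). In particular, $m_\delta(\Lambda)=1$, and all the sets $[g]$ and
$B_g$ have positive measure. Since
$|g\xi-g\eta|^2=|g'(\xi)||g'(\eta)||\xi-\eta|^2$, the measure
\[
d\tm(\xi,\eta):=|\xi-\eta|^{-2\delta}\,dm_\delta(\xi)\,dm_\delta(\eta)
\]
is invariant under the diagonal action of $G$.

By definition, $\Phi(\xi)$ is the $m_\delta$-integral of
$|\xi-\eta|^{-2\delta}$ over those $\eta$ for which the geodesic from $\eta$ to
$\xi$ meets $\overline F$, and $\mu_\delta:=\Phi\,m_\delta$. Within $\Lambda$,
these $\eta$ form the set $\Lambda\setminus[g]$ if $\xi\in[g]$, and the set
$B_\gamma$ if $\xi=p_\gamma$. Thus, for Borel sets $A\subset[g]$ and for
$\gamma\in\Gamma_0$,
\begin{equation}\label{eq:defs}
\mu_\delta(A)=\tm\bigl(A\times(\Lambda\setminus[g])\bigr),\qquad
\Phi(p_\gamma)=\int_{B_\gamma}|\eta-p_\gamma|^{-2\delta}\,dm_\delta(\eta).
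\end{equation}

\subsection{The Block Shift}\label{sec:shift}

Consider the symmetric set
\[
\Omega:=\bigcup_{g\in G_0}[g]\times B_g=\bigcup_{g\in G_0}B_g\times[g].
\]
On $\Omega$ the function $|\xi-\eta|$ is bounded away from $0$ and $\infty$.
Hence $\P:=\tm|_\Omega/\tm(\Omega)$ is a probability measure equivalent to
$(m_\delta\times m_\delta)|_\Omega$. We write $\E$ for its expectation. For
$(\xi,\eta)\in\Omega$, denote the successive blocks of $\xi$ by
$b_1,b_2,\dots$ and those of $\eta$ by $b_0^{-1},b_{-1}^{-1},\dots$. We view
$X_k$, the length of $b_k$, as a function on $\Omega$, and define
\[
S(\xi,\eta):=(b_1^{-1}\xi,\,b_1^{-1}\eta).
\]

\begin{lem}\label{lem:shift}
The map $S$ is a bijection of $\Omega$ with $b_k\circ S=b_{k+1}$ for all
$k\in\Z$. It preserves $\P$ and is ergodic. Furthermore,
$\tm(\Omega)=\mu_\delta(\{X_1=1\})$.
\end{lem}

\begin{proof}
For each block $b=g^j$, the map $S$ acts on $bB_{g^{-1}}\times B_g$ as the
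group element $b^{-1}$, with image $B_{g^{-1}}\times b^{-1}B_g$. The former
sets partition $\Omega$ according to the first block $b$ of $\xi$, and the
latter according to the first block $b^{-1}$ of $\eta$. So $S$ is a bijection
which shifts $(b_k)$, and it preserves $\P$ because $\tm$ is $G$-invariant. By
\eqref{eq:defs} and the same invariance,
\[
\mu_\delta(\{X_1=1\})
=\sum_{g\in G_0}\tm\bigl(gB_{g^{-1}}\times(\Lambda\setminus[g])\bigr)
=\sum_{g\in G_0}\tm\bigl(B_{g^{-1}}\times[g^{-1}]\bigr)=\tm(\Omega).
\]

Let $A$ be an $S$-invariant Borel set. It can be approximated in measure by
sets $A'$ which depend on finitely many $b_k$, and
$\P(A\triangle S^nA')=\P(A\triangle A')$ for all $n\in\Z$. For large $n$, the
set $S^{-n}A'$ depends only on $\xi$, and $S^nA'$ only on $\eta$. Hence $\1_A$
agrees almost everywhere with a function of $\xi$, and also with a function of
$\eta$. By Fubini's theorem it is almost everywhere equal to a constant $c_g$
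on the rectangle $[g]\times B_g$. If $h\in G_0\setminus\{g^{\pm1}\}$, then the
subset $g[h]\times B_g$ of this rectangle has positive measure and is mapped by
$S$ into $[h]\times B_h$, so that $c_g=c_h$. As $G$ has rank at least two, all
the $c_g$ coincide.
\end{proof}

For $\eta\in[g]$, put
$\Psi(\eta):=\int_{B_g}|\xi-\eta|^{-2\delta}\,dm_\delta(\xi)$. This function is
bounded away from $0$ and $\infty$. Under $\P$, both $\xi$ and $\eta$ have the
law $\Psi\,m_\delta/\tm(\Omega)$, which is equivalent to $m_\delta$. Given
$\eta$, the point $\xi$ has the $m_\delta$-density
$\1_\Omega(\xi,\eta)|\xi-\eta|^{-2\delta}/\Psi(\eta)$. Probabilities
conditional on $\eta$ will always be computed from this density. The next lemma
is a conditional counterpart of the tail estimate in \cite[Section 2.2]{JKS}.

\begin{lem}\label{lem:tail}
We have $\alpha>0$. Put $q_u:=\P(X_1^\alpha>u\mid\eta)$. As $u\to\infty$, the
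functions $u\,q_u$ converge uniformly to a bounded function $f$, and
$\E f=\kappa>0$.
\end{lem}

\begin{proof}
Let $\gamma\in\Gamma_0$ and $j\ge1$, so that
$\{b_1=\gamma^j\}=\gamma^jB_\gamma\times B_\gamma$. Write $x:=\xi-p_\gamma$ and
$y:=\eta-p_\gamma$. By \eqref{eq:conformal} and \eqref{eq:width},
\begin{align*}
\P(b_1=\gamma^j\mid\eta)
&=\frac{\1_{B_\gamma}(\eta)}{\Psi(\eta)}\int_{B_\gamma}
\frac{|(\gamma^j)'(\xi)|^{\delta}}{|\gamma^j\xi-\eta|^{2\delta}}\,dm_\delta(\xi)\\
&=\frac{\1_{B_\gamma}(\eta)}{\Psi(\eta)}\int_{B_\gamma}
\frac{dm_\delta(\xi)}{|x-y-jw_\gamma xy|^{2\delta}}.
\end{align*}
For $\xi,\eta\in B_\gamma$, both $|x|$ and $|y|$ are bounded away from $0$ and
$\infty$. Therefore, by \eqref{eq:defs}, we have uniformly in $\eta$ that
\[
\lim_{j\to\infty}j^{2\delta}\,\P(b_1=\gamma^j\mid\eta)=f_\gamma(\eta):=
\frac{\1_{B_\gamma}(\eta)}{\Psi(\eta)}\,
\frac{\Phi(p_\gamma)}{|w_\gamma|^{2\delta}\,|\eta-p_\gamma|^{2\delta}}.
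\]
The function $f_\gamma$ is bounded, and \eqref{eq:defs} also gives
\[
\E f_\gamma=\Phi(p_\gamma)^2|w_\gamma|^{-2\delta}/\tm(\Omega)>0.
\]
Since $\sum_j\P(b_1=\gamma^j)\le1$, it follows that $2\delta>1$. Now sum over
$\gamma\in\Gamma_0$ and $j>u^{1/\alpha}$. As
$u\sum_{j>u^{1/\alpha}}j^{-2\delta}\to1/\alpha$, we obtain
$u\,q_u\to f:=\alpha^{-1}\sum_\gamma f_\gamma$ uniformly. The last assertion of
Lemma \ref{lem:shift} shows that $\E f=\kappa$.
\end{proof}

\subsection{A Martingale for Extreme Values}\label{sec:martingale}

Let $\F_n:=\sigma(b_k:k\le n)$. Then $\F_0=\sigma(\eta)$, and the $\F_n$
together generate the Borel $\sigma$-algebra of $\Omega$. By the invariance of
$\P$,
\begin{equation}\label{eq:cond}
\P(X_{n+1}^\alpha>u\mid\F_n)=q_u\circ S^n.
\end{equation}
Lemma \ref{lem:tail} implies that $-u\log(1-q_u)\to f$ uniformly. In
particular, there are constants $C$ and $u_*$ such that
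\begin{equation}\label{eq:bound}
q_u\le-\log(1-q_u)\le C/u\qquad\text{for }u\ge u_*.
\end{equation}
For $u\ge u_*$ and $n\ge0$, and with $Y_0:=0$, define
\[
Q_n(u):=-\sum_{k=0}^{n-1}\log(1-q_u\circ S^k),\qquad
Z_n(u):=\1_{\{Y_n^\alpha\le u\}}\,\e^{Q_n(u)}.
\]
Note that $0\le Q_n(u)\le Cn/u$ and that $Q_{n+1}(u)$ is $\F_n$-measurable.

\begin{lem}\label{lem:mart}
For each $u\ge u_*$, the sequence $(Z_n(u))_{n\ge0}$ is an $(\F_n)$-martingale
with $Z_0(u)=1$. Moreover, almost surely,
\begin{equation}\label{eq:Q}
\frac un\,Q_n(u)\longrightarrow\kappa\qquad\text{as }\min\{n,u\}\to\infty.
\end{equation}
\end{lem}

\begin{proof}
One obtains $Z_{n+1}(u)$ from $Z_n(u)$ on multiplying by
$\1_{\{X_{n+1}^\alpha\le u\}}/(1-q_u\circ S^n)$. By \eqref{eq:cond}, this
factor has conditional expectation $1$ given $\F_n$. Next,
\[
\Bigl|\frac un\,Q_n(u)-\frac1n\sum_{k=0}^{n-1}f\circ S^k\Bigr|
\le\sup_\Omega\bigl|u\log(1-q_u)+f\bigr|.
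\]
The right-hand side tends to $0$ as $u\to\infty$. By Birkhoff's theorem, the
averages of $f$ tend almost surely to $\E f=\kappa$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:frechet}]
Fix $s>0$ and put $E_n:=\{Y_n^\alpha\le sn\}$. Let $\varphi$ be bounded and
$\F_k$-measurable for some $k$. For all large $n$, the martingale property at
the level $u=sn$ gives
\[
\E\bigl[\varphi\,\1_{E_n}\,\e^{Q_n(sn)}\bigr]=\E\bigl[\varphi\,Z_k(sn)\bigr].
\]
Let $n\to\infty$. Since $k$ is fixed, $Z_k(sn)\to1$ pointwise, while
$\e^{Q_n(sn)}\to\e^{\kappa/s}$ almost surely by \eqref{eq:Q}. Both sequences
are bounded by $\e^{C/s}$, so dominated convergence yields
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\E[\varphi\,\1_{E_n}]=\e^{-\kappa/s}\,\E\varphi.
\end{equation}
These functions $\varphi$ are dense in $L^1(\P)$, and $\1_{E_n}\le1$. Hence
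\eqref{eq:limit} holds for every $\varphi\in L^1(\P)$. Taking for
$\varphi=\varphi(\xi)$ the density of $\nu$ with respect to the law of $\xi$,
we conclude that $\nu(\{Y_n^\alpha\le sn\})\to\e^{-\kappa/s}$.
\end{proof}

For Theorem \ref{thm:EP} we also use optional stopping at bounded stopping
times, and L\'evy's form of the Borel--Cantelli lemma
\cite[Section 12.15]{Wil}. The latter states that if $(\mathcal G_j)$ is a
filtration and $A_j\in\mathcal G_j$, then, almost surely, infinitely many $A_j$
occur if and only if $\sum_j\P(A_j\mid\mathcal G_{j-1})=\infty$.

\begin{proof}[Proof of Theorem \ref{thm:EP}]
As the law of $\xi$ is equivalent to $m_\delta$, it suffices to prove the
assertions $\P$-almost surely. Fix $r>1$. The index $j$ is always taken to be
large.

\smallskip\noindent\textit{The lower bound.}
Put $n_j:=\lfloor r^j\rfloor$ and $u_j:=\kappa n_j/(r^2\log j)$. Since
$\E Z_{n_j}(u_j)=1$, Markov's inequality and the Borel--Cantelli lemma show
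that almost surely $Z_{n_j}(u_j)\le j^r$ eventually. But
$Q_{n_j}(u_j)\sim r^2\log j$ by \eqref{eq:Q}, so the indicator in
$Z_{n_j}(u_j)$ must eventually vanish. For $n_j\le n<n_{j+1}$ we then have
\[
Y_n^\alpha(\log\log n)/n\ge u_j(\log\log n_j)/n_{j+1}\longrightarrow\kappa/r^3.
\]

\smallskip\noindent\textit{The upper bound.}
Now put $n_j:=j^{2j}$ and $u_j:=r\kappa n_j/\log j$. Let $\tau_j$ be the largest
integer $n\in[n_{j-1},n_j]$ such that
$Q_n(u_j)-Q_{n_{j-1}}(u_j)\le\log j$. This is a stopping time, because
$Q_{n+1}(u_j)$ is $\F_n$-measurable and non-decreasing in $n$. Consider
\[
A_j:=\{X_k^\alpha\le u_j\text{ for all }n_{j-1}<k\le\tau_j\}\in\F_{n_j}.
\]
The martingale $Z_{n-n_{j-1}}(u_j)\circ S^{n_{j-1}}$, $n\ge n_{j-1}$, starts at
$1$, and its value at time $\tau_j$ is at most $j\1_{A_j}$. Optional stopping
gives $\P(A_j\mid\F_{n_{j-1}})\ge1/j$. By L\'evy's lemma, almost surely
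infinitely many $A_j$ occur.

By \eqref{eq:Q} we have $Q_{n_j}(u_j)\sim r^{-1}\log j$, so that almost surely
$\tau_j=n_j$ eventually. Furthermore, \eqref{eq:bound} gives
\[
\P(Y_{n_{j-1}}^\alpha>u_j)\le Cn_{j-1}/u_j=O(j^{-2}\log j),
\]
which is summable. Hence, almost surely, $Y_{n_j}^\alpha\le u_j$ for infinitely
many $j$. Since $\log\log n_j\sim\log j$, the lower limit in the theorem is at
most $r\kappa$. Letting $r\downarrow1$ along a sequence in both bounds proves
the first assertion.

\smallskip\noindent\textit{The dichotomy.}
We now know that $Y_n\to\infty$ almost surely, so the upper limit is infinite
unless $\ell_n\to\infty$. In the latter case, replacing $\ell_n$ by
$\inf_{k\ge n}\ell_k$ does not change $\limsup_nY_n/\ell_n$, as $(Y_n)$ is
non-decreasing. So we may assume that $\ell_n\uparrow\infty$. Then
$\limsup_nY_n/\ell_n=\limsup_nX_n/\ell_n$, because for every $k$
\[
X_n/\ell_n\le Y_n/\ell_n\le\max\Bigl\{Y_k/\ell_n,\ \sup_{l>k}X_l/\ell_l\Bigr\}.
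\]
Fix $c>0$, and put $v_n:=(c\ell_n)^\alpha$ and
$a_n:=v_n\,q_{v_n}\circ S^{n-1}$. Lemma \ref{lem:tail} and Birkhoff's theorem
give $a_1+\dots+a_n\sim\kappa n$ almost surely. Therefore the series
\[
\sum_n\P(X_n>c\ell_n\mid\F_{n-1})=\sum_n\frac{a_n}{v_n}
=\sum_n(a_1+\dots+a_n)\Bigl(\frac1{v_n}-\frac1{v_{n+1}}\Bigr)
\]
diverges if and only if $\sum_n n(v_n^{-1}-v_{n+1}^{-1})=\sum_nv_n^{-1}$ does,
and this condition does not involve $c$. L\'evy's lemma, applied for each
rational $c>0$, shows that $\limsup_nX_n/\ell_n$ is almost surely $\infty$ if
$\sum_n\ell_n^{-\alpha}=\infty$, and almost surely $0$ otherwise.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Fre73} D. Freedman, \emph{Another note on the Borel--Cantelli lemma
and the strong law, with the Poisson approximation as a by-product}, Ann.
Probab. \textbf{1} (1973), 910--925.
\end{thebibliography}

\end{document}
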